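\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath}

\def\ip#1{\left\langle #1 \right\rangle}
\def\ket#1{\left| #1 \right\rangle}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\rm O}}
\def\1{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Decorated Graphs by Diagonalization]{The Spectral Gaps of
Decorated Graphs by Direct Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schenker and Aizenman on the
spectrum, Green function and spectral measures of a decorated graph.
The Hamiltonian is a finite matrix in which one parameter has been
replaced by the Hamiltonian of the undecorated graph.  The theorem is
read off from the eigenvectors of that matrix.
\end{abstract}
\maketitle

\section{Introduction}

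A medium in which every site carries the same resonator can have
spectral gaps without being periodic.  For discrete models this effect
was made precise by Schenker and Aizenman~\cite{SA}.  Attach a copy of
a finite graph $G$, with Hamiltonian $A$, to each vertex of a graph
$\Gamma$, with Hamiltonian $H_o$.  They showed that, under a cyclicity
condition, the resulting operator $H$ satisfies
\begin{equation}
  \sigma(H) \ = \ \gamma^{-1}(\sigma(H_o)) \; ,
\end{equation}
with $\gamma$ a rational function determined by the decoration.  Each
pole of $\gamma$ thus lies in a gap.  They also showed that $\gamma$
relates the Green functions and the spectral measures of the two
operators.

The proof in ref.~\cite{SA} computes the Green function and recovers
the rest from it in five further steps: a Herglotz or partial fraction
representation of $\gamma$, a second expansion for $1/(t-\gamma(z))$,
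the Stone--Weierstrass theorem, a comparison of supports, and the
passage of cyclicity from $A$ to $H$.  Eliminating the decorations by a
Schur complement (compare refs.~\cite{Ku,BGP}) leads more quickly to
$\gamma$ and to the spectrum away from the inner eigenvalues of the
decoration.  Those energies must then be treated separately, and the
measures must still be extracted from the resolvent.

In this note all five steps are replaced by one piece of linear
algebra.  Let $P$ be the projection onto the vertex at which $G$ is
attached.  The matrix $A+tP$ has an explicit eigenvector, of squared
length $\gamma'(E)$, for each solution of $\gamma(E)=t$, and a count of
dimensions shows that none is missing.  Setting $t=H_o$ gives, in the
cyclic case,
\begin{equation}\label{eq:intro}
  H \ \cong \ \lambda_0(H_o) \oplus \dots \oplus \lambda_n(H_o) \; ,
\end{equation}
where the $\lambda_k$ are the branches of $\gamma^{-1}$.  The
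eigenvalues of the matrix give the spectrum of $H$, and the lengths of
its eigenvectors give the spectral measures.

The ingredients have appeared before.  The eigenvectors are the
classical ones of an ``arrowhead'' matrix~\cite{OS}.  For finite
$\Gamma$, the reduction to $A+tP$ is familiar from the theory of graph
products~\cite{GM,SkW}.  In noncommutative probability the spectral
measure of $H$ is a monotone convolution in the sense of
Muraki~\cite{ABO,Fr}, an operation known to be related to rank one
perturbations~\cite[\S 9]{Ha}.  Closest to \eqref{eq:intro} are the
unitary equivalences found for classes of self-adjoint extensions by
Albeverio, Brasche, Malamud and Neidhardt~\cite{ABMN} and by
Pankrashkin~\cite{P1,P2}; our unitary is the analogue of the one in
ref.~\cite{P2}.  Those proofs use boundary values of resolvents,
together with dilation theory or operator valued Stieltjes integrals.
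The point made here is that for decorated graphs the equivalence can be
proved first, in a few lines, and the theorem deduced from it.  None of
the results just cited is used.

The notation is fixed in \S\ref{sec:decoration}.  The theorem
(Prop.~\ref{prop:main}) is stated and proved in \S\ref{sec:main}, which
ends with the extension to unbounded operators and infinite
decorations.  Two illustrations follow in \S\ref{sec:examples}.

\section{Decorated graphs}\label{sec:decoration}

Let $\Gamma$ and $G$ be nonempty graphs and $\O_G$ a vertex of $G$.
The decorated graph $\Gamma\triangleleft G$ has vertex set
$\Gamma\times G$.  Its edges are those of $\Gamma$ on
$\Gamma\times\{\O_G\}$ and those of $G$ on each $\{x\}\times G$.  We
write $\ket{x}$ for the Kronecker function at a vertex $x$, abbreviate
$e=\ket{\O_G}$, and let $P$ be the orthogonal projection of $\ell^2(G)$
onto $\C e$.  Self-adjoint operators $H_o$ on $\ell^2(\Gamma)$ and $A$
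on $\ell^2(G)$ determine the operator
\begin{equation}\label{eq:H}
  H \ := \ H_o\otimes P \ + \ \1\otimes A
\end{equation}
on $\ell^2(\Gamma\triangleleft G)=\ell^2(\Gamma)\otimes\ell^2(G)$.  For
instance, the Laplacians of $\Gamma$ and $G$ yield that of
$\Gamma\triangleleft G$.

Suppose that $N=|G|$ is finite and $H_o$ is bounded.  The one result we
need about $H_o$ is the continuous functional
calculus~\cite[Thm.~VII.1]{RS}: the map $f\mapsto f(H_o)$ preserves
sums, products and adjoints, and $\sigma(f(H_o))=f(\sigma(H_o))$.
Applied entry by entry, it turns a continuous $N\times N$ matrix
function of $t\in\R$ into an operator on
$\ell^2(\Gamma)^N=\ell^2(\Gamma\triangleleft G)$, and again preserves
sums, products and adjoints.  We call this {\it substituting $H_o$ for
$t$}.  It turns the matrix
\begin{equation}
  A_t \ := \ A+tP
\end{equation}
into $H$.

\section{A diagonalization principle}\label{sec:main}

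The following is the main result of ref.~\cite{SA} (Prop.~3.1 there).

\begin{prop}\label{prop:main}
Let $G$ be finite and let the operator $H$ of eq.~\eqref{eq:H} be
bounded.  There is a function
\begin{equation}\label{eq:gamma}
  \gamma(z) \ = \ z + c + \sum_{j=1}^n \frac{w_j}{\eps_j-z} \; ,
  \qquad c,\eps_j\in\R \; , \quad w_j>0 \; ,
\end{equation}
such that for all $x\in\Gamma$ and $z\in\C\setminus\R$
\begin{equation}\label{eq:green}
  \ip{x,\O_G|(H-z)^{-1}|x,\O_G} \ = \ \ip{x|(H_o-\gamma(z))^{-1}|x} \; .
\end{equation}
The spectral measures $\widetilde\mu_x$ of $H$ at $\ket{x,\O_G}$ and
$\mu_x$ of $H_o$ at $\ket{x}$ satisfy
\begin{equation}\label{eq:measures}
  \int f \, d\widetilde\mu_x \ = \
  \int \sum_{E\in\gamma^{-1}(t)} \frac{f(E)}{\gamma'(E)} \ \mu_x(dt)
\end{equation}
for every bounded continuous $f$.  Finally,
\begin{equation}\label{eq:spectrum}
  \gamma^{-1}(\sigma(H_o)) \ \subseteq \ \sigma(H) \; ,
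\end{equation}
with equality if $\ket{\O_G}$ is cyclic for $A$.
\end{prop}

\noindent{\bf Remarks:}
\begin{itemize}
\item As $G$ is finite, $H$ is bounded exactly when $H_o$ is.
\item The measure $\mu_x$ is defined by
$\int f\,d\mu_x=\ip{x|f(H_o)|x}$, and $\widetilde\mu_x$ likewise.  In
ref.~\cite{SA}, eq.~\eqref{eq:measures} is abbreviated as
$\widetilde\mu_x(dE)=\mu_x(d\gamma(E))/\gamma'(E)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\widehat A$ be the compression of $A$ to $e^\perp$.  Put
$c=-\ip{e,Ae}$, and let $b_1,\dots,b_n$ be the nonzero components of
$Ae$ in the eigenspaces of $\widehat A$.  They are orthogonal and
belong to distinct eigenvalues $\eps_j$.  With
$w_j=\|b_j\|^2=\ip{e,Ab_j}$ we have
\begin{equation}\label{eq:arrow}
  Ae \ = \ -c\,e+\sum_j b_j \; , \qquad
  Ab_j \ = \ w_j\,e+\eps_j\,b_j \; .
\end{equation}
So $e,b_1,\dots,b_n$ span an $A$-invariant space $V$ of dimension
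$n+1$.  Define $\gamma$ by eq.~\eqref{eq:gamma}, and set
$v(z)=e+\sum_j b_j/(z-\eps_j)$.  By \eqref{eq:arrow} and orthogonality,
\begin{equation}\label{eq:key}
  (A-z)\,v(z) \ = \ -\gamma(z)\,e \; , \qquad Pv(z) \ = \ e \; ,
  \qquad \|v(E)\|^2 \ = \ \gamma'(E) \; ,
\end{equation}
for all complex $z$ and real $E$ other than the poles $\eps_j$.

If $z$ is not real then neither is $\gamma(z)$, and we may put
$\psi=(H_o-\gamma(z))^{-1}\ket{x}$.  By \eqref{eq:key},
$(H-z)(\psi\otimes v(z))=\ket{x}\otimes e$.  Evaluating
$\psi\otimes v(z)$ at $(x,\O_G)$ gives \eqref{eq:green}.

The poles cut $\R$ into $n+1$ intervals, on each of which $\gamma$
increases from $-\infty$ to $+\infty$.  Let
$\lambda_0,\dots,\lambda_n:\R\to\R$ be the continuous inverse branches.
By \eqref{eq:key},
\[
  u_k(t) \ := \ \frac{v(\lambda_k(t))}{\sqrt{\gamma'(\lambda_k(t))}}
  \; , \qquad 0\le k\le n \; ,
\]
are unit eigenvectors of $A_t$ with the $n+1$ distinct eigenvalues
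$\lambda_k(t)$.  Hence they form an orthonormal basis of $V$.  On
$V^\perp$, where $A_t=A$, choose a constant orthonormal eigenbasis
$u_k$ with constant eigenvalues $\lambda_k$, $n<k<N$.  The matrix
$U(t)$ with columns $u_k(t)$ is continuous and unitary, and
$A_t=U(t)\operatorname{diag}(\lambda_k(t))\,U(t)^*$.  Substituting
$H_o$ for $t$, we find that $U(H_o)$ is unitary and
\begin{equation}\label{eq:diag}
  H \ = \ U(H_o)\,\Big(\bigoplus_k\lambda_k(H_o)\Big)\,U(H_o)^* \; .
\end{equation}

Therefore
\begin{equation}\label{eq:full}
  \sigma(H) \ = \ \bigcup_k\lambda_k(\sigma(H_o))
  \ = \ \gamma^{-1}(\sigma(H_o))\ \cup\ \sigma(A|_{V^\perp}) \; .
\end{equation}
This gives \eqref{eq:spectrum}, with equality if $e$ is cyclic, since
then $V^\perp=\{0\}$.  Moreover, the $k$-th component of
$U(H_o)^*\ket{x,\O_G}$ is $\gamma'(\lambda_k(H_o))^{-1/2}\ket{x}$ for
$k\le n$ and zero otherwise.  So \eqref{eq:diag} also gives
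\[
  \ip{x,\O_G|f(H)|x,\O_G} \ = \ \sum_{k=0}^n\int
  \frac{f(\lambda_k(t))}{\gamma'(\lambda_k(t))}\ \mu_x(dt) \; ,
\]
which is \eqref{eq:measures}.
\end{proof}

Two remarks on the argument are in order:
\begin{enumerate}
\item The product $\psi\otimes v(z)$ used for \eqref{eq:green} is the
ansatz of ref.~\cite{SA}, and by \eqref{eq:key} our $\gamma$ equals the
function $-1/\ip{e,(A-z)^{-1}e}$ used there.  The factorization of
eigenfunctions, the role of $\widehat A$, and eq.~\eqref{eq:full} are
all noted in that paper after its proof.  Here \eqref{eq:green} plays
no part in the derivation of \eqref{eq:measures} or
\eqref{eq:spectrum}.
\item Each of $\lambda_0,\dots,\lambda_n$ is a diffeomorphism of $\R$
onto an interval.  By \eqref{eq:diag}, each of the $n+1$ copies of
$\sigma(H_o)$ therefore inherits the spectral types and multiplicities
of $H_o$.
\end{enumerate}

Footnotes in ref.~\cite{SA} indicate, without proof, that $H$ may be
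unbounded and that $G$ may be infinite.  The same diagonalization
covers both cases.  For unbounded $H_o$ the statement needs one
adjustment, because the poles then belong to the spectrum.

\begin{prop}\label{prop:ext}
Let $H_o$ and $A$ be self-adjoint, with domains containing the
functions of finite support, and let $A$ have discrete spectrum (that
is, compact resolvent).  Let $H$ be self-adjoint and given by
\eqref{eq:H} on the functions of finite support, and suppose that these
form a core for $H$.  Then the conclusions of Prop.~\ref{prop:main}
hold with $n\le\infty$ and $\sum_j w_j<\infty$, provided that for
unbounded $H_o$ the poles $\eps_j$ are counted as points of
$\gamma^{-1}(\sigma(H_o))$.
\end{prop}

\begin{proof}
The operators $A_t$ and $(-c)\oplus\widehat A$ are bounded symmetric
perturbations of $A$, so they are self-adjoint with compact resolvent.
Thus \eqref{eq:arrow} holds, the $\eps_j$ have no finite accumulation
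point, and $\sum_j w_j\le\|Ae\|^2$.  Eq.~\eqref{eq:key} follows because
$A$ is closed.  Since $\gamma'\ge1$, each component of
$\R\setminus\{\eps_j\}$ is still mapped by $\gamma$ onto $\R$.  Let $V$
be the closed span of $e$ and the $b_j$.  Then $V^\perp$ is spanned by
the eigenvectors of $\widehat A$ orthogonal to $Ae$, and these are
eigenvectors of $A$.  In particular $V$ reduces $A_t$, and is spanned
by eigenvectors of $A_t$.

In place of the dimension count, let $\phi\in V$ be such an
eigenvector, with eigenvalue $E$.  By \eqref{eq:arrow},
$(E-\eps_j)\ip{b_j,\phi}=w_j\ip{e,\phi}$ for all $j$.  If $\ip{e,\phi}$
vanished, $\phi$ would be a multiple of a single $b_j$, which is not an
eigenvector.  Hence $E$ is not a pole, $\phi=\ip{e,\phi}v(E)$, and
$\gamma(E)=t$ by \eqref{eq:key}.  So $U(t)$ is again unitary.

By the spectral theorem~\cite[Thm.~VIII.4]{RS} we may take $H_o$ to be
multiplication by a real function $\tau$ on a space $L^2(X)$, and
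$U(H_o)$ to be multiplication by $U(\tau)$.  The right side of
\eqref{eq:diag} is then the self-adjoint operator of multiplication by
$A_\tau$.  It acts as \eqref{eq:H} on products of vectors from the
domains of $H_o$ and $A$.  It thus agrees with $H$ on a core, and so
equals $H$.  Eqs.~\eqref{eq:green} and \eqref{eq:measures} follow as
before, and so does \eqref{eq:full} with the unions replaced by their
closures.  The only possible limit points of $\gamma^{-1}(\sigma(H_o))$
outside that set are the poles.  As $\gamma$ tends to $+\infty$ on one
side of each pole and to $-\infty$ on the other, all poles are limit
points if $\sigma(H_o)$ is unbounded, and none is otherwise.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

\subsection{Decorating $\Z^d$ with a complete graph}
Let $G$ be the complete graph on $m+1\ge2$ vertices and $A=-\Delta_G$.
Then $Ae=m\,e+b_1$, where $b_1=-\sum_{g\ne\O_G}\ket{g}$ satisfies
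$\widehat Ab_1=b_1$.  Hence $n=1$ and
\begin{equation}
  \gamma(E) \ = \ E-m+\frac{m}{1-E} \; .
\end{equation}
The branches $\lambda_0(t)<\lambda_1(t)$ are the roots of
$E^2-(m+1+t)E+t=0$.  On $V^\perp$, which has dimension $m-1$, the
operator $A$ equals $m+1$.  For $H_o=-\Delta_{\Z^d}$, whose spectrum
$[0,4d]$ is absolutely continuous, eq.~\eqref{eq:diag} gives two
absolutely continuous bands,
\begin{equation}
  \sigma(H) \ = \ [0,\lambda_0(4d)]\ \cup\ [m+1,\lambda_1(4d)] \; ,
\end{equation}
and for $m\ge2$ an eigenvalue of infinite multiplicity at $m+1$.  The
cases $m=1,2$ are the two examples of ref.~\cite{SA}.

\subsection{Persistence of dynamical localization}
Schenker and Aizenman observed that decoration preserves pure point
spectrum at band edges.  Eq.~\eqref{eq:diag} gives a quantitative
counterpart.  For a Borel set $I$, let $Q(x,y;I)$ be the supremum of
$|\ip{x|\varphi(H_o)|y}|$ over Borel functions with
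$|\varphi|\le\1_I$.  Then, for $x\ne y$ and $g,h\in G$,
\begin{equation}
  \left|\ip{x,g|f(H)|y,h}\right| \ \le \ Q(x,y;I)
  \qquad\text{whenever } |f|\le\1_{\gamma^{-1}(I)} \; .
\end{equation}
Indeed, the $(g,h)$ entry of $f(H)$ is a multiple of the identity plus
$\varphi(H_o)$, where
\[
  \varphi(t) \ = \ \sum_{k=0}^n f(\lambda_k(t))
  \ip{g|u_k(t)}\ip{u_k(t)|h} \; ,
\]
and $|\varphi|\le\1_I$ by the Cauchy--Schwarz and Bessel inequalities.
With $f(E)=\exp(-isE)\,\1_{\gamma^{-1}(I)}(E)$, any decay bound on $Q$
becomes a bound on the evolution under $H$, uniform in the time $s$ and
with the same constants.

\end{document}
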